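\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\uh}{\hat u}
\newcommand{\uk}{u_{knee}}
\newcommand{\uf}{u_{fold}}

\begin{document}
\title[Fast and slow pulses in a neural model]{Fast and slow travelling pulses in a neural model with a general weight function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. P. Hastings, extending work of G. Faye, proved that a neural field with slow synaptic depression has travelling pulses at two speeds. Both authors require an exponential weight function, which turns the problem into a system of ODEs. We obtain two pulses, for Hastings' class of firing rates, whenever the weight function is bounded, even, integrable and nonincreasing in distance. No smoothness or rate of decay is assumed. The slow speed has exact order $\sqrt\e$, where $\e$ is the small parameter. Hastings suspected that the two pulses lie on one branch when the nonlinearity is nearly balanced. We prove that they are then joined by a continuum of pulses, which contains every speed between zero and the speed of the front. Without near balance this statement is false, even for the exponential weight.
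\end{abstract}
\maketitle

\section{Introduction}

Our subject is the system
\begin{equation}\label{model}
\begin{aligned}
u_t(x,t)&=-u(x,t)+\int_{-\infty}^{\infty}J(x-y)\,q(y,t)\,S(u(y,t))\,dy,\\
q_t(x,t)&=\e\bigl(1-q(x,t)-\beta q(x,t)S(u(x,t))\bigr),
\end{aligned}
\end{equation}
with $\e,\beta>0$. Here $u$ is the synaptic current in a one-dimensional network, $S$ is the firing rate, $J$ is the synaptic weight, and $q$ is the fraction of synaptic resources still available. The system is Faye's reduction \cite{faye} of a model of Kilpatrick and Bressloff \cite{kb}.

For $J(x)=\frac b2e^{-b|x|}$, travelling waves of \eqref{model} satisfy four ODEs. In this case, with logistic $S$ and small $\e$, Faye \cite{faye} found a stable fast pulse, under a hypothesis on where the back of the pulse occurs. Hastings \cite{h} removed that hypothesis, allowed a general class of firing rates, and found a second, slow pulse. He showed that its speed $c_*$ tends to zero with $\e$ and that $\e/c_*$ is bounded. His proof follows a one-dimensional unstable manifold in $\R^4$, so it does not apply to other weights, such as a Gaussian.

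We prove that both pulses exist for every bounded even weight which is nonincreasing in $|x|$. The weight may be discontinuous, have compact support, or decay so slowly that it has no moments. We also determine the order of $c_*$. We then ask whether all the intermediate speeds occur as $\e$ varies, along a branch joining the two pulses. For the nearly balanced FitzHugh--Nagumo equations such a branch was found by Krupa, Sandstede and Szmolyan \cite{kss}, and an analogue for \eqref{model} is conjectured in \cite[\S4.2]{h}. We show that the answer is yes near balance, and no in general.

Earlier results on pulses for non-exponential weights are mainly of two kinds. With a Heaviside firing rate there are explicit formulas for the waves; for the model of Pinto and Ermentrout \cite{pe}, in which the feedback is linear, see Pinto, Jackson and Wayne \cite{pjw} and Dyson \cite{dyson}. With a smooth nonlinearity, Faye and Scheel \cite{fs} constructed the fast pulse of a nonlocal FitzHugh--Nagumo system, assuming an exponentially localized kernel and a back away from the knee. We know of no earlier existence proof for the slow pulse with a general weight and a general smooth firing rate.

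We replace the shooting argument of \cite{h} by a fixed point argument for a truncated problem with a phase condition. This strategy comes from the theory of flames \cite{bns}, where Roques \cite{roques} used degree theory to find two waves in the presence of heat loss. We also use the sliding method and moving planes \cite{bn}, the latter in integral form as in \cite{clo}, and a spatial Hamiltonian of the kind studied by Bakker and Scheel \cite{bs}. The only result on waves that we quote is the existence of fronts, due to Ermentrout and McLeod \cite{em}.

\section{Statement of results}

The first five conditions are those of \cite{h}, where ``increasing'' is used in the sense $S'>0$. The bound $S<1$ is a normalization, obtained by rescaling $u$, $S$ and $\beta$.

\begin{condition}\label{c1}
$S\in C^1(\R)$, $0<S<1$ and $S'>0$.
\end{condition}

\begin{condition}\label{c2}
The only critical points of $h(u)=u/S(u)$ are a local maximum $\uf$ and a local minimum $\uk>\uf$.
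\end{condition}

\begin{condition}\label{c3}
System \eqref{model} has exactly one constant solution $(u_0,q_0)$.
\end{condition}

\begin{condition}\label{c4}
The equation $q_0S(u)=u$ has three roots, $u_0<u_m<u_+$.
\end{condition}

\begin{condition}\label{c5}
The area $\A=\int_{u_0}^{u_+}(q_0S(u)-u)\,du$ is positive.
\end{condition}

\begin{condition}\label{c6}
$J$ is bounded, even and nonincreasing on $[0,\infty)$, and $\int_\R J=1$.
\end{condition}

Condition \ref{c6} is in force throughout. Put $\xi=x+ct$, with $c>0$, and $\delta=\e/c$. A travelling wave satisfies
\begin{equation}\label{tw}
cu'=-u+J*f,\qquad q'=\delta(1-q-\beta f),\qquad f=qS(u).
\end{equation}
A \emph{pulse} is a nonconstant solution of \eqref{tw} which tends to $(u_0,q_0)$ as $\xi\to\pm\infty$.

\begin{theorem}\label{t1}
Under Conditions \ref{c1}--\ref{c6}, for every sufficiently small $\e>0$ system \eqref{model} has pulses at two speeds $c^*>c_*>0$.
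\end{theorem}

To describe the speeds we need the equation obtained by freezing $q$. For $c\ge0$ let
\[
K_c(\xi)=\int_0^\infty e^{-t}J(\xi-ct)\,dt .
\]
For bounded solutions, the first equation of \eqref{tw} says that $u=K_c*f$. Replacing $q$ by a constant $Q\in(0,1]$ gives the \emph{fast equation}
\begin{equation}\label{fast}
U=Q\,K_c*S(U).
\end{equation}
The next lemma is essentially known \cite{em,chen}. Appendix \ref{appA} extends it to our weights.

\begin{lemma}\label{front}
Assume Conditions \ref{c1}--\ref{c4} and $\A\ge0$. There is a unique $c=c_0\ge0$ for which \eqref{fast} with $Q=q_0$ has a solution $\Phi$ with $\Phi(-\infty)=u_0$ and $\Phi(\infty)=u_+$. This front is unique up to translation, $\Phi'>0$, and
\begin{equation}\label{speed}
c_0\,q_0\int S'(\Phi)\Phi'^2=\A .
\end{equation}
With $\Phi(0)$ fixed, $c_0$ and $\Phi\in C^1_{loc}(\R)$ depend continuously on $q_0S\in C^1[0,1]$.
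\end{lemma}

A \emph{bump} is a solution of $U=q_0J*S(U)$ with $U(\pm\infty)=u_0$ which is symmetric about some point and has $U'>0$ to the left of that point.

\begin{theorem}\label{t2}
Assume Conditions \ref{c1}--\ref{c6}.

(a) The pulses of Theorem \ref{t1} can be chosen so that, as $\e\to0$, $c^*\to c_0$ and $c_*/\sqrt\e$ stays between two positive constants. More precisely, every sequence $\e\to0$ has a subsequence along which the slow pulses converge to a bump $U$ and
\begin{equation}\label{asym}
\frac{c_*^2}{\e}\to\frac{\beta\int (S(U)-S(u_0))\,G(U)}{\int S'(U)\,U'^2},\qquad\text{where } G(u)=\int_{u_0}^uS .
\end{equation}

(b) There is no pulse if $\e\ge1$. There is $k>0$ such that for small $\e$ every pulse has $c\ge k\sqrt\e$. As $\e\to0$, speeds of pulses can accumulate in $[0,\infty]$ only at $0$ and $c_0$.
\end{theorem}

For the exponential weight a bump solves $U''=b^2(U-q_0S(U))$. It is therefore unique up to translation, and no subsequence is needed in \eqref{asym}.

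By a \emph{continuum of pulses} we mean a compact connected set of triples $(\e,c,u)$ corresponding to pulses, with the topology of locally uniform convergence for $u$.

\begin{theorem}\label{t3}
Let $(S_*,\beta_*)$ satisfy Conditions \ref{c1}--\ref{c4} with $\A=0$. Let $(S,\beta)$ satisfy Conditions \ref{c1}--\ref{c5} and be sufficiently close to $(S_*,\beta_*)$ in $C^1[0,1]\times\R$. Then every $c\in(0,c_0)$ is the speed of a pulse for some $\e$. Moreover, for every small $\e$ the fast and slow pulses of Theorems \ref{t1} and \ref{t2} can be chosen to lie on one continuum of pulses.
\end{theorem}

\begin{theorem}\label{t4}
Let $J(x)=\frac12e^{-|x|}$. There are $S$ and $\beta$ satisfying Conditions \ref{c1}--\ref{c5}, and a number $c\in(0,c_0)$, such that no pulse has speed $c$, for any $\e>0$. Hence for small $\e$ no continuum of pulses joins the fast pulse to the slow one.
\end{theorem}

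\begin{remark}
Theorem \ref{t3} applies to the firing rate $S(u)=1/(1+e^{\lambda(\kappa-u)})$ of \cite{faye}. Take $0<\kappa<\frac12$ and $\lambda$ large. Let $u_0$ be the smallest root of $2\kappa S(u)=u$, and $\beta_*=(1-2\kappa)/u_0$. Then $q_0=2\kappa$, and $\A=0$ by symmetry. Condition \ref{c2} holds because $\lambda u(1-S)$ is strictly log-concave on $u>0$ and exceeds $1$ at $\kappa$. Condition \ref{c3} holds because $(S/(1+\beta_*S))'\le\lambda/(4\beta_*)<1$. Any $\beta$ slightly below $\beta_*$ gives $\A>0$.
\end{remark}

\section{Proof of Theorem \ref{t1}}

\subsection{Preliminaries}

We write $C$ and $k$ for positive constants which may change from line to line, and we pass to subsequences without comment. Let $S_0=S(u_0)$ and $P(u)=1/(1+\beta S(u))$, so that $q'=\delta(1-q/P(u))$. Conditions \ref{c1}--\ref{c4} give $0<u_0<\uf<u_m<\uk<u_+<1$ and
\begin{equation}\label{null}
P>h\ \text{ on }[0,u_0),\qquad P<h\ \text{ on }(u_0,\infty).
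\end{equation}
Fix $u_0<\theta<\theta_1<\uf$ and $\underline q\in(P(\theta),q_0)$. We have $q_0S'<1$ wherever $h'>0$ and $h\ge q_0$. Also, $q_0S(u)-u$ has the sign of $u_0-u$ on $[0,\theta_1]$. So we can fix $\theta_+\in(\uk,u_+)$, $\bar q>q_0$ and $a<1$ such that
\begin{gather}
\bar qS'\le a\quad\text{on a neighborhood of }[u_0,\theta_1]\cup[\theta_+,u_+],\label{slope}\\
\bar q\,|S(u)-S_0|\le a|u-u_0|\quad\text{on }[0,\theta_1].\label{secant}
\end{gather}

Each $K_c$ is a probability density, positive near $0$, and $c\mapsto K_c$ is continuous from $[0,\infty)$ to $L^1$. There is a measure $\mu$ on $(0,\infty)$ with $J(x)=\mu((|x|,\infty))$ almost everywhere. Its mass is at most $J(0)$, and $\int r\,d\mu(r)=\frac12$. Hence
\begin{equation}\label{der}
(J*g)'(\xi)=\int\bigl(g(\xi+r)-g(\xi-r)\bigr)\,d\mu(r),\qquad \|(K_c*g)'\|_p\le2J(0)\|g\|_p .
\end{equation}

In the next three statements $U$, $V$ and $W$ take values in $[0,1]$, and $U$ and $V$ are continuous.

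\begin{proposition}\label{elem}
(a) If $U\ge QK_c*S(\min(U,\theta))$, then $U\ge u_0-C(q_0-Q)_+$.

(b) Let $U\le q_0K_c*S(W)$. If $W\le\min(U,\theta_1)$ near $-\infty$, then $\limsup_{-\infty}U\le u_0$. If $W\le\min(U,\theta_1)$ on $\R$, then $U\le u_0$.
\end{proposition}

\begin{proof}
(a) If $m=\inf U<u_0$, then $m\ge QS(m)$, that is, $h(m)\ge Q$. Now use $h'>0$ on $[0,u_0]$.

(b) Let $m=\limsup_{-\infty}W\le\theta_1$. Then $m\le\limsup_{-\infty}U\le q_0S(m)$. This forces $m\le u_0$, and so $q_0S(m)\le u_0$. For the last assertion use suprema.
\end{proof}

The following two lemmas are proved in Appendix \ref{appA}. Like Lemma \ref{front}, they allow $\A=0$. All three lemmas remain true if $q_0$ is replaced by a slightly larger number, with the corresponding roots and area.

\begin{lemma}\label{ham}
Let $U$ solve \eqref{fast}. If $c>0$, the limits $U(\pm\infty)$ exist. Whenever they exist, they are roots of $h=Q$ and
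\begin{equation}\label{hamid}
cQ\int S'(U)U'^2=\int_{U(-\infty)}^{U(\infty)}(QS(u)-u)\,du .
\end{equation}
\end{lemma}

\begin{lemma}\label{comp}
Each of the following hypotheses implies that $c=c_0$ and that the function concerned is a translate of $\Phi$. In case (a), also $Q=q_0$.

(a) $c\ge c_0$, $Q\le q_0$, $U\le QK_c*S(U)$, $U\le\theta_1$ near $-\infty$, and $\sup U>u_0$.

(b) $0\le c\le c_0$, $V\ge q_0K_c*S(V)$, $V\ge\theta_+$ near $+\infty$, and $\inf V<u_+$.

(c) $c\ge0$, $U=q_0K_c*S(U)$, $U\le\theta_1$ near $-\infty$, $\sup U>u_0$, and either $c>0$ or $U$ is nondecreasing.
\end{lemma}

\subsection{A truncated problem}

We limit firing outside a window $(0,L)$, and we allow a stimulus of strength $s$ to the right of its midpoint. For $0\le L\le\infty$ and $0\le s\le1$ let
\begin{gather*}
\tau(\xi)=\theta+(\theta_1-\theta)e^{\xi},\qquad T_L(\xi)=\min\{\tau(\xi),\tau(L-\xi)\},\\
\uh(\xi)=\min\bigl\{T_L(\xi),\ \max\{u(\xi),\,s\mathbf 1_{\xi>L/2}\}\bigr\}.
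\end{gather*}
Thus $T_L>\theta$ everywhere, and $T_L\le\theta_1$ outside $(0,L)$. For $c,\delta\ge0$ consider bounded solutions of
\begin{equation}\label{P}
u=K_c*f,\qquad q'=\delta(1-q-\beta f),\qquad f=qS(\uh),
\end{equation}
with the convention that $q\equiv q_0$ if $\delta=0$. If $\delta>0$, then
\begin{equation}\label{qform}
q(\xi)=\delta\int_{-\infty}^\xi\exp\Bigl(-\delta\int_y^\xi(1+\beta S(\uh))\Bigr)dy .
\end{equation}
It follows that $0<u<1$, $P(1)\le q\le P(0)$, $|u'|\le2J(0)$ and $|q'|\le(1+\beta)\delta$. Also, for any number $w$,
\begin{equation}\label{decay}
e^{\delta\xi}\,(q-P(w))_+\ \text{ is nonincreasing on any interval where }\uh\ge w .
\end{equation}
Every pulse, suitably translated, solves \eqref{P} with $\uh=u$, $s=0$ and some finite $L$.

Take solutions with $\delta_n\to0$ and $c_n\to c<\infty$, and any points $\xi_n$. Then $u_n(\xi_n+\cdot)$ and $q_n(\xi_n+\cdot)$ converge locally uniformly to a function $U$ and a constant $Q$, while $\uh_n(\xi_n+\cdot)$ converges almost everywhere to some $W\ge\min(U,\theta)$. We have $U=QK_c*S(W)$. We call this the \emph{local limit at $\xi_n$}. If $s_n=0$, then $W\le U$, and the convergence of $u_n$ is in $C^1_{loc}$, because $u_n'=K_{c_n}*f_n'$ with $f_n'$ uniformly bounded.

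\begin{lemma}\label{apriori}
As $\delta\to0$, uniformly over solutions of \eqref{P} with $c\le2c_0+1$:

(a) $q\le q_0+o(1)$, and $\uh\ge u_0-C(q_0-q)_+-o(1)$.

(b) If $\uh\le\min(u,\theta_1)$ on $(-\infty,\xi]$, then $q(\xi)=q_0+o(1)$. This applies to all $\xi\le0$.

(c) There are $R$ and $\delta_0>0$ such that, if $\delta\le\delta_0$, then $q\le\bar q$ on $\R$ and $u<\theta$ on $(-\infty,-R]$. If also $s=0$, then $u<\theta$ on $[L+R,\infty)$.
\end{lemma}

\begin{proof}
The bound on $\uh$ is Proposition \ref{elem}(a), applied to local limits. Suppose that $\sup q_n\to Q>q_0$. As $q_n$ is bounded, there are points $\xi_n$ with $q_n(\xi_n)\to Q$ and $q_n'(\xi_n)\ge-\delta_n/n$. Then $P(\uh_n(\xi_n))\ge Q-o(1)$, which contradicts $\uh_n(\xi_n)\ge u_0-o(1)$. This proves (a).

Let $\eta>0$. By (a) and Proposition \ref{elem}(b), applied to local limits, there is $R_\eta$ with the following property for small $\delta$: if $\uh\le\min(u,\theta_1)$ on $[y-R_\eta,y+R_\eta]$, then $u(y)<u_0+\eta$. This gives (c). In the situation of (b) it gives $q(\xi-R_\eta)\ge P(u_0+\eta)$, by \eqref{qform}. Since $q'=O(\delta)$ and $\eta$ is arbitrary, (b) follows.
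\end{proof}

Enlarge $R$ so that $\tau(R)>1$, and define
\[
M(u)=\max_{|\xi|\le R}\bigl(u(\xi)-\tau(\xi)\bigr).
\]
For the solutions in Lemma \ref{apriori}(c), $M\le0$ means that $u\le\tau$ on $\R$, so that the left truncation has no effect. If $M=0$, then in addition $u>\theta$ somewhere in $[-R,R]$. We shall find solutions with $s=0$ and $M=0$, and show that the right truncation has no effect either.

For $\delta>0$ let $E_\delta(\xi)=\delta e^{-\delta\xi}\mathbf 1_{\xi>0}$. Put
\[
\varphi=f-u_0,\qquad\psi=(q_0-q)/\beta,\qquad\rho=\varphi-\psi=f-(1-q)/\beta .
\]
Then $u-u_0=K_c*\varphi$, $\psi'=\delta\rho$, $\psi=E_\delta*\varphi$, and
\begin{equation}\label{phi}
\varphi+\beta S_0\psi=q\,(S(\uh)-S_0).
\end{equation}

\begin{lemma}\label{L2}
Let $c,\delta>0$, $s=0$ and $L<\infty$, and suppose that $q\le\bar q$ outside $(0,L)$. Then $\|\varphi\|_2^2\le L/(1-a^2)$, and $(u,q)\to(u_0,q_0)$ at $\pm\infty$.
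\end{lemma}

\begin{proof}
By \eqref{phi}, \eqref{secant} and Jensen's inequality,
\[
(\varphi+\beta S_0\psi)^2\le a^2K_c*\varphi^2+\mathbf 1_{(0,L)} .
\]
Let $\check K(\xi)=K_c(-\xi)$, $0<\nu\le\delta$, and $\omega=\sum_{j\ge0}a^{2j}\check K^{*j}*e^{-\nu|\cdot|}$. Then $\omega\in L^1$, $\omega\le1/(1-a^2)$ and $|\omega'|\le\delta\omega$. Since $\varphi=\psi+\psi'/\delta$, we have $\int\omega\varphi\psi=\int(\omega-\omega'/2\delta)\psi^2\ge0$. Therefore
\[
\int e^{-\nu|\xi|}\varphi^2=\int(\omega-a^2\check K*\omega)\varphi^2\le\int_0^L\omega\le\frac L{1-a^2}.
\]
Let $\nu\to0$. The functions $u-u_0$ and $\psi$ are now Lipschitz and in $L^2$, so they tend to zero.
\end{proof}

\begin{lemma}\label{energy}
In the setting of Lemma \ref{L2}, suppose that $u$ is nonconstant, $u\le\tau$, and $q\ge\underline q$ wherever $\uh<u$. Then
\begin{equation}\label{en}
k\delta\|\rho\|_2^2\le\beta\delta\int\rho\,G(\uh)\le c\int f'u',
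\end{equation}
with equality on the right if $\uh=u$. There is $C_1\ge1$, independent of $L$, such that $\delta<C_1c$ whenever $c\delta\le1/C_1$. These statements apply in particular to every pulse.
\end{lemma}

\begin{proof}
On the set $\{\uh<u\}$ we have $\uh=\tau(L-\xi)$, so $-1\le\uh'\le0$ there. On the same set $\rho\ge(\underline q/P(\theta)-1)/\beta>0$, and hence $q'<0$ and $f'\le0$. From $u-u_0=K_c*\psi+K_c*\rho$ and \eqref{der} we get $\|u'\|_2\le(\delta+2J(0))\|\rho\|_2$. Also $q'=-\beta\delta\rho$ and $|\uh'|\le|u'|+C|\rho|$. Thus $f'\in L^2$, $\rho\not\equiv0$, and
\begin{equation}\label{en2}
\int f'u'\le C(1+\delta^2)\|\rho\|_2^2 .
\end{equation}

Since $J$ is even, $0=\int\varphi'\,(J*\varphi)=\int f'\,(u-u_0+cu')$. The derivative of $f(\uh-u_0)-qG(\uh)$ is $f'(\uh-u_0)-q'G(\uh)$. Hence
\[
c\int f'u'=-\int q'G(\uh)-\int f'(u-\uh).
\]
This gives the second inequality in \eqref{en} and the case of equality.

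Let $p=P^{-1}(q)\in[0,1]$, so that $\rho=q(S(\uh)-S(p))$. As $G(p)$ is a function of $q$, we have $\int q'G(p)=0$. So $\int\rho\,G(\uh)=\int\rho\,(G(\uh)-G(p))\ge k\|\rho\|_2^2$, because $G'\ge S(0)$ and $S'$ is bounded on $[0,1]$. Finally, \eqref{en} and \eqref{en2} give $\delta\le Cc+C(c\delta)\delta$, which yields $C_1$.
\end{proof}

The next lemma, proved in Appendix \ref{appB}, is what allows a window of fixed length as $c\to0$.

\begin{lemma}\label{planes}
Let $u$ solve \eqref{P} with $\delta=0$ and $0<L\le\infty$.

(a) If $c>0$, then $u$ is nondecreasing on $(-\infty,L/2)$.

(b) If $c=s=0$, then either $u$ is nondecreasing on $(-\infty,L/2)$, or $\uh=u$ and $u$ is a bump.
\end{lemma}

\begin{lemma}\label{start}
There is $L_0>0$ with the following properties.

(a) No solution with $\delta=0$, $0\le c\le c_0/2$, $L_0\le L\le\infty$ and $M=0$ is nondecreasing on $(-\infty,L_0/2)$.

(b) For each $c\in(0,c_0/2]$ there is $\delta_1(c)\in(0,\delta_0]$ such that, if $\delta\le\delta_1(c)$ and $L_0\le L<\infty$, then every solution has $M\ne0$, and $M>0$ if $s=1$.
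\end{lemma}

\begin{proof}
If (a) failed for arbitrarily large $L_0$, the local limit at $0$ would be a nondecreasing solution of \eqref{fast} with $Q=q_0$, $U\le\tau$, $\sup U>\theta$ and $c\le c_0/2$. This contradicts Lemma \ref{comp}(c).

We claim that there is no sequence of solutions with $s=1$, $M\le0$, $\delta_n\to0$, finite $L_n\to\infty$ and $c_n\to c\le c_0/2$, for which either $c>0$ or each $u_n$ is nondecreasing on $(-\infty,L_n/2)$. For such a sequence $\uh_n=u_n$ on $(-\infty,L_n/2]$. Let $\xi_n$ be the smaller of $L_n/2$ and the first point, if any, where $u_n=\theta$. Then $q_n(\xi_n)\to q_0$, by Lemma \ref{apriori}(b). If $L_n/2-\xi_n\to\infty$, the local limit at $\xi_n$ contradicts Lemma \ref{comp}(c). Otherwise the local limit $V$ at $L_n/2$ has $Q=q_0$, $W=V$ on $\xi<0$, and $W=1$ on $\xi>0$. Thus $V\ge q_0K_c*S(V)$, $V(\infty)=q_0S(1)>u_+$ and $\inf V\le\theta$, contrary to Lemma \ref{comp}(b). This proves the claim. By the claim and Lemma \ref{planes}(a), we may enlarge $L_0$ so that
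\begin{equation}\label{forced}
M>0\quad\text{if }\delta=0,\ s=1,\ 0<c\le c_0/2,\ L_0\le L<\infty .
\end{equation}

Suppose that (b) fails for some $c$, along a sequence with $\delta_n\to0$, $s_n\to s$ and $L_n\to L\in[L_0,\infty]$. The local limit at $0$ solves \eqref{P} with $\delta=0$. If $M(u_n)=0$, this limit contradicts (a) and Lemma \ref{planes}(a). If $s_n=1$ and $M(u_n)\le0$, we contradict \eqref{forced} when $L<\infty$, and the claim when $L=\infty$.
\end{proof}

Here is our substitute for shooting.

\begin{lemma}\label{shoot}
Let $t\mapsto(c,\delta,L,s)$, $0\le t\le1$, be a continuous path with $0<c\le2c_0+1$, $0<\delta\le\delta_0$ and $L<\infty$. Suppose that all solutions at $t=0$ have $M>0$, and that $L=s=0$ at $t=1$. Then for some $t\in(0,1)$ there is a solution with $M=0$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of functions $u:\R\to[0,1]$ with Lipschitz constant at most $2J(0)$. It is convex, and compact in the norm $\sup e^{-|\xi|}|u(\xi)|$, which induces locally uniform convergence on $\mathcal K$. Define $q$ by \eqref{qform} and set
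\begin{equation}\label{map}
\mathcal F(u,t)=\bigl(K_c*(qS(\uh)),\ \pi(t+M(u))\bigr),
\end{equation}
where $\pi$ is the projection of $\R$ onto $[0,1]$. By \eqref{der} and dominated convergence, $\mathcal F$ maps $\mathcal K\times[0,1]$ continuously into itself. By Schauder's theorem it has a fixed point. At any fixed point $u$ solves \eqref{P}. If $t=0$ then $M\le0$, which is excluded. If $t=1$ then $M\ge0$, whereas $u\equiv u_0$ by Lemma \ref{L2}. So every fixed point has $0<t<1$ and $M=0$.
\end{proof}

\subsection{The fast pulse}

By \eqref{null} we can choose $\theta_2\in(\uf,\uk)$ and $\Lambda>3$ with
\begin{equation}\label{Lam}
P(\theta_2)+e^{-(\Lambda-2)}<h(\uk).
\end{equation}

\begin{lemma}\label{fastlem}
Consider solutions with $s=0$, $M=0$, $0<\delta_n\to0$, $L_n=\Lambda/\delta_n$ and $c_0/2\le c_n\le2c_0$. Then $c_n\to c_0$, and for large $n$ we have $\uh_n=u_n$, so that $(u_n,q_n)$ is a pulse.
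\end{lemma}

\begin{proof}
By Lemma \ref{comp}(c), $c_n\to c_0$ and the local limit at $0$ is a translate of $\Phi$. Fix $X>0$ at which this limit exceeds $\uk$. Let $\xi_n\le\eta_n\le\infty$ be the first points after $X$ where $u_n=\uk$ and $u_n=\theta_2$, respectively. Both tend to infinity. Note that $\uh_n=u_n$ on $(-\infty,L_n-R]$.

\emph{The excited phase ends inside the window.} Suppose that $\eta_n>(\Lambda-1)/\delta_n$. By \eqref{decay} and \eqref{Lam}, the local limit at $(\Lambda-2)/\delta_n$ solves \eqref{fast} with $Q<h(\uk)$ and $U\ge\theta_2$. Then $h(\sup U)\le Q$, which is impossible since $h\ge h(\uk)$ on $[\uf,\infty)$. So $\eta_n\le(\Lambda-1)/\delta_n$ for large $n$.

\emph{The solution falls to the lower branch.} If $\lim q_n(\xi_n)>h(\uk)$, take the local limit at $\xi_n$. It has $U\ge\uk$ on $(-\infty,0]$, and $U(0)=\uk$ is not a root of $h=Q$. Otherwise take the local limit at $\eta_n$. It has $U\ge\theta_2=U(0)$ on $(-\infty,0]$, and $Q\le h(\uk)$ by \eqref{decay}. Lemma \ref{ham} then forces $Q=h(\uk)$ and $U(-\infty)=\uk$.

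In both cases $U$ is a nonconstant solution of \eqref{fast} with $c=c_0$ and $h(\uk)\le Q\le q_0$, and $U(-\infty)$ is the largest root of $h=Q$. The right side of \eqref{hamid} is positive, and $QS(u)>u$ between the middle and largest roots when there are three. So $U(\infty)$ is the smallest root, and $Q<q_0$ by Condition \ref{c5}. In particular $U(\infty)<u_0$. By a diagonal argument there are points $\zeta_n\in[0,(\Lambda-\frac12)/\delta_n]$ at which the local limit is the constant $U(\infty)$, with $q_n(\zeta_n)\to Q<q_0$.

\emph{It does not rise again.} Suppose that $u_n=\theta$ at a first point $\zeta_n'>\zeta_n$. Then $\zeta_n'-\zeta_n\to\infty$, and $\zeta_n'\le L_n+R$ by Lemma \ref{apriori}(c). By Lemma \ref{apriori}(a), $z=q_0-q_n$ satisfies
\[
z'=\delta_n\bigl[-(1+\beta S(\uh_n))z+\beta q_0(S(\uh_n)-S_0)\bigr]\ge-C\delta_n(z_++o(1)).
\]
Since $\delta_n(\zeta_n'-\zeta_n)$ is bounded, $\liminf z(\zeta_n')>0$. The local limit at $\zeta_n'$ therefore satisfies the hypotheses of Lemma \ref{comp}(a) with a constant smaller than $q_0$, a contradiction. Thus $u_n<\theta$ on $[\zeta_n,\infty)$, and $\uh_n=u_n$ on $\R$. Lemma \ref{L2} supplies the limits at $\pm\infty$.
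\end{proof}

For small $\e$, apply Lemma \ref{shoot} to the following path.
\begin{enumerate}
\item With $c=c_0/2$, $\delta=\e/c$ and $L=\Lambda/\delta$, decrease $s$ from $1$ to $0$.
\item Increase $c$ to $2c_0$, keeping $\delta=\e/c$ and $L=\Lambda/\delta$.
\item Decrease $L$ to $0$.
\end{enumerate}
Lemma \ref{start}(b) gives the hypothesis at $t=0$ and excludes $M=0$ on the first part. If $M=0$ occurred on the third part for arbitrarily small $\e$, the local limit at $0$ would contradict Lemma \ref{comp}(a). So the solution lies on the second part. By Lemma \ref{fastlem} it is a pulse for the given $\e$, and its speed $c^*$ tends to $c_0$.

\subsection{The slow pulse}

Call a pulse \emph{single} if there is a nonempty compact interval $I$ with $u\ge\theta$ on $I$ and $u\le\theta$ off $I$.

\begin{lemma}\label{slowlem}
Consider solutions with $s=0$, $M=0$, $L_0\le L_n<\infty$, and positive $c_n,\delta_n\to0$. Suppose that either $L_n=L_0$, or $\uh_n=u_n$ is a single pulse. Then for large $n$, $\uh_n=u_n$ is a single pulse and $u_n(\xi)<\tau(L_0-\xi)$ on $\R$. A subsequence converges to a bump $U$, and along it $c_n/\delta_n$ tends to the right side of \eqref{asym}, which is finite and positive.
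\end{lemma}

\begin{proof}
The local limit $U$ at $0$ solves \eqref{P} with $c=\delta=s=0$, $M=0$ and $L_0\le L\le\infty$. By Lemmas \ref{planes}(b) and \ref{start}(a), it is a bump centered at some $\ell<L_0/2$. Hence
\[
U(\xi)=U(2\ell-\xi)\le\tau(2\ell-\xi)<\tau(L_0-\xi).
\]
Also, $U-\theta$ has exactly two zeros, both simple. Let $X\ge L_0+R$ be so large that they lie in $(-X,X)$. For large $n$ we have $u_n\le\theta$ outside $[-X,X]$, either by Lemma \ref{apriori}(c) or because $u_n$ is single. Convergence in $C^1[-X,X]$ now gives the first assertion.

So $u_n$ solves \eqref{P} with $L=L_0$. By Lemma \ref{L2} and Fatou's lemma, $\varphi_\infty=q_0(S(U)-S_0)$ is in $L^2$. Let $e_n=\varphi_n-\varphi_\infty$. The Fourier transform of $E_\delta$ has nonnegative real part, so \eqref{phi} gives
\[
\|e_n\|_2\le\|e_n+\beta S_0E_{\delta_n}*e_n\|_2\le\|q_n(S(u_n)-S_0)-\varphi_\infty\|_2+\beta\|E_{\delta_n}*\varphi_\infty\|_2 .
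\]
The last term tends to zero, by Plancherel's theorem and dominated convergence. In the term before it, the contribution of $[-X,X]$ tends to zero. Outside $[-X,X]$ use \eqref{secant} and $u_n-u_0=K_{c_n}*e_n+K_{c_n}*\varphi_\infty$. This gives
\[
(1-a)\limsup\|e_n\|_2\le\|U-u_0\|_{L^2(|\xi|>X)}+\|\varphi_\infty\|_{L^2(|\xi|>X)} .
\]
Letting $X\to\infty$ shows that $\varphi_n\to\varphi_\infty$ in $L^2$. It follows, with \eqref{der}, that $\psi_n\to0$, $\rho_n\to\varphi_\infty$, $u_n-U\to0$, $u_n'\to U'$ and $f_n'\to q_0S'(U)U'$, all in $L^2$. Now pass to the limit in the identity $\beta\delta_n\int\rho_nG(u_n)=c_n\int f_n'u_n'$ of Lemma \ref{energy}.
\end{proof}

Choose $\eta_0\in(0,\min(\delta_0,c_0/2))$ so small that the following hold whenever $c,\delta\le\eta_0$: the first assertion of Lemma \ref{slowlem} applies, $c\delta\le1/C_1$, and $q\ge\underline q$ on $[-R,L_0+R]$. The last is possible by Lemma \ref{apriori}(b). When $s=0$, the set $\{\uh<u\}$ lies in $[-R,L+R]$. Hence Lemma \ref{energy} shows that
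\begin{equation}\label{end}
M\ne0\quad\text{if }s=0,\ L\le L_0\ \text{ and }\ 0<\delta=C_1c\le\eta_0 .
\end{equation}

For small $\e$, apply Lemma \ref{shoot} to a second path.
\begin{enumerate}
\item With $c=\eta_0$, $\delta=\e/c$ and $L=L_0$, decrease $s$ from $1$ to $0$.
\item Decrease $c$ to $\sqrt{\e/C_1}$, keeping $\delta=\e/c$ and $L=L_0$. At the end, $\delta=C_1c$.
\item Decrease $L$ to $0$.
\end{enumerate}
Along this path $\delta\le\sqrt{C_1\e}\le\eta_0$. By Lemma \ref{start}(b) and \eqref{end}, the solution with $M=0$ lies on the second part. It is a pulse, by the choice of $\eta_0$, and its speed satisfies $c_*\le\eta_0<c^*$. Theorem \ref{t1} is proved.

\section{Proofs of Theorems \ref{t2}, \ref{t3} and \ref{t4}}

\subsection{Proof of Theorem \ref{t2}}

We begin with (b). Since $\varphi=\psi+\psi'/\delta$ and $c(K_c*\psi)'=J*\psi-K_c*\psi$, a pulse satisfies
\[
u-u_0=\e^{-1}J*\psi+(1-\e^{-1})K_c*\psi .
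\]
If $\e\ge1$, this gives $\inf\psi\le u-u_0\le\sup\psi$. Where $q'=0$ we have $u_0+\psi=F(u)$, with the increasing function $F=PS$. A positive maximum $m$ of $\psi$ would therefore satisfy $u_0+m\le F(u_0+m)$, contrary to \eqref{null}. A negative minimum is excluded in the same way. So there is no pulse.

For $\e\le1/C_1$, Lemma \ref{energy} gives $c^2>\e/C_1$ and $\delta^2<C_1\e$. Take pulses with $\e_n\to0$ and $c_n\to c\in(0,\infty]$. Then $\delta_n\to0$, and we claim that $q_n\le q_0+o(1)$. For finite $c$, the proof of Lemma \ref{apriori} applies unchanged. If $c=\infty$, then $|f_n'|\le C/c_n$, so $J*f_n-f_n\to0$ uniformly. In the variable $t=\xi/c_n$ we get
\begin{equation}\label{ode}
u_t=-u+qS(u)+o(1),\qquad q_t=\e_n(1-q/P(u)),
\end{equation}
and the proof of Lemma \ref{apriori}(a) applies with $K_c$ replaced by $e^{-t}\mathbf 1_{t>0}$. This proves the claim.

By Lemma \ref{L2} with $L=0$, $u_n$ must exceed $\theta$ somewhere. Let $\xi_n$ be the first point where $u_n=\theta$. If $c=\infty$, then \eqref{ode} at $\xi_n$ gives $0\le q_0S(\theta)-\theta$, which is false. So $c$ is finite, and Lemma \ref{comp}(c), applied to the local limit at $\xi_n$, gives $c=c_0$. This proves (b).

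For (a), we have already seen that $c^*\to c_0$. Since $c_*\le\eta_0$, part (b) gives $c_*\to0$. The rest follows from Lemma \ref{slowlem}, because $c/\delta=c^2/\e$.

\subsection{Proof of Theorem \ref{t3}}

Choose $\theta,\theta_1,\theta_+,\underline q,\bar q$ and $a$ for $(S_*,\beta_*)$. After a slight increase of $a$ they serve for all nearby $(S,\beta)$, and the constants in Lemma \ref{energy} are then uniform. The proof of Lemma \ref{apriori} also allows $(S_n,\beta_n)\to(S_*,\beta_*)$. So $R$ and $\delta_0$ are uniform, and the $o(1)$ terms tend to zero along such sequences. The front $\Phi_*$ of $(S_*,\beta_*)$ has speed zero. We normalize it by $\Phi_*(0)=\theta$.

\begin{lemma}\label{balance}
There are $\nu>0$ and $C_2$ such that, if $(S,\beta)$ satisfies Conditions \ref{c1}--\ref{c5} and is within $\nu$ of $(S_*,\beta_*)$, then every single pulse with $c,\delta\le\nu$ has these properties: $u-\theta$ has exactly two zeros, both simple; $|I|\le1/\delta$; and $c\le C_2\A$.
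\end{lemma}

\begin{proof}
Take single pulses with $(S,\beta,c,\delta)\to(S_*,\beta_*,0,0)$; we omit the index. It is enough to show that the first two properties hold eventually and that $c=O(\A)$. Write $I=[\xi_1,\xi_2]$. Local limits solve the fast equation for $S_*$ with $c=0$, and that equation is invariant under reflection.

\emph{Shape.} Consider a zero of $u-\theta$ which is not interior to $I$. On one side of it $u\le\theta$. By Lemma \ref{comp}(a), the local limit there is $\Phi_*(\pm\xi)$, and $q-q_0\to0$ there. So this zero is simple, and must be an endpoint of $I$. Applying this to the endpoints, we see that $|I|\to\infty$ and that $q-q_0\to0$ at $\xi_1$ and $\xi_2$. By \eqref{decay} with $w=\theta$, it follows that $\delta|I|\to0$ and that $q-q_0\to0$ uniformly on $I$.

Fix $X$ with $\Phi_*(X)>\theta_+$, and let $\eta$ be the first point after $\xi_1+X$ where $u=\theta_+$. Then $\eta-\xi_1\to\infty$. By Lemma \ref{comp}(b), the local limit at $\eta$ is a reflected translate of $\Phi_*$. Hence $\xi_2<\eta+X$. So $u>\theta_+$ on $[\xi_1+X,\xi_2-X]$, and $u'\ne0$ on the rest of $I$. This proves the first two properties.

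\emph{Speed.} Let $A=\sup(q-q_0)\ge0$ and $\Delta=\sup(q_0-q)$. We know that $A\to0$. From $\varphi=q_0(S(u)-S_0)+(q-q_0)S(u)$ and \eqref{secant} we get
\[
\varphi_+\le aK_c*\varphi_++A+\mathbf 1_I,\qquad (u_0-u)_+\le K_c*\bigl(a(u_0-u)_++(q_0-q)_+\bigr).
\]
Convolve the first inequality with $E_\delta$, and iterate the second. With $\Gamma_c=\sum_{j\ge0}a^jK_c^{*(j+1)}$, this gives
\begin{equation}\label{Delta}
\Delta\le C(A+\delta|I|),\qquad (u_0-u)_+\le\Gamma_c*(q_0-q)_+ .
\end{equation}
In particular $u\ge u_0-o(1)$. Also $u\le u_++o(1)$, since $h(\sup u)\le q_0+A$. By \eqref{slope}, $qS'(u)\le a$ outside two intervals of length $X$. Hence
\[
\|u'\|_2\le\|f'\|_2\le a\|u'\|_2+\beta\delta\|\rho\|_2+C .
\]
Now \eqref{en} gives $\delta\|\rho\|_2^2\le Cc(1+\delta^2\|\rho\|_2^2)$, and so $\delta\|\rho\|_2^2\le Cc$. As $\rho\ge k$ on $I$, we obtain $\delta|I|\le Cc$. Therefore $\delta=o(c)$ and $\Delta\le C(A+c)$.

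If $A>0$, it is attained at a point $\xi_0$ where $q=P(u)$. By \eqref{Delta} and $|q'|\le C\delta$,
\[
A\le C(u_0-u(\xi_0))\le C\int\Gamma_c(\xi)\min\{A+c,\ \delta|\xi|\}\,d\xi=o(A+c).
\]
The last step uses $\delta=o(c)$, the convergence $\Gamma_c\to\Gamma_0$ in $L^1$, and dominated convergence. So $A=o(c)$.

Finally, $u\le(q_0+A)K_c*S(u)$. Let $\tilde c$ and $\tilde\A$ be the front speed and the area when $q_0$ is replaced by $q_0+A$. Since $u$ is not a front, Lemma \ref{comp}(a) gives $c<\tilde c$. By \eqref{speed} and the continuity in Lemma \ref{front}, $\tilde c\le C\tilde\A\le C(\A+A)$. Hence $c=O(\A)$.
\end{proof}

Decrease $\nu$ so that $\nu\le\min(\delta_0,1/C_1)$. Fix $(S,\beta)$ within $\nu$ of $(S_*,\beta_*)$, and so close to it that $C_2\A<\nu/C_1$. By Lemmas \ref{balance} and \ref{energy},
\begin{equation}\label{box}
\text{every single pulse with }c,\delta\le\nu\text{ has }c<\nu/C_1\text{ and }\delta<C_1c .
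\end{equation}
Take $L_0$, $\delta_1(\cdot)$ and $\eta_0$ for this $(S,\beta)$. Let
\[
0<c_1<\min(\eta_0,\nu)/C_1,\qquad 0<\delta_-<\min(\delta_1(c_1),C_1c_1),\qquad L_1=L_0+2R+1/\delta_- .
\]
As $\sigma$ runs through $[0,1]$, let $(c,L)$ move in straight lines from $(c_1,L_0)$ to $(c_1,L_1)$, and then to $(\nu/C_1,L_1)$. For each $\sigma$ define a path in $t$, with $c$ fixed and three parts of equal duration:
\begin{enumerate}
\item With $\delta=\delta_-$, decrease $s$ from $1$ to $0$.
\item Increase $\delta$ linearly to $C_1c$.
\item Decrease the length of the window from $L$ to $0$.
\end{enumerate}
Formula \eqref{map} gives a continuous family $\mathcal F_\sigma$ of self-maps of a compact convex subset of a Banach space. By the continuation theorem of Leray, Schauder and Browder \cite{ls,browder}, the set of fixed points $(\sigma,u,t)$ of such a family contains a compact connected set $\mathcal D$ which meets both $\sigma=0$ and $\sigma=1$.

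Let $\mathcal G$ be the set of points of $\mathcal D$ for which $t$ is in the closed second part and $\uh=u$ is a single pulse. It is closed: the intervals $I$ lie in $[-R,L_1+R]$, the relations $M=0$ and $\uh=u$ pass to the limit, and Lemma \ref{L2} applies to the limit. It contains every point of $\mathcal D$ with $\sigma=0$, by the proof of Lemma \ref{shoot}, Lemma \ref{start}(b), \eqref{end} and the choice of $\eta_0$. It contains no point with $\sigma=1$, by \eqref{box}.

We claim that any point of $\mathcal G$ with $\delta>\delta_-$ is interior to $\mathcal G$, relative to $\mathcal D$. By \eqref{box}, $t$ is interior to the second part, so nearby fixed points have $s=0$ and $M=0$. At the given point $u(\xi)<\tau(L-\xi)$ on $\R$. When $c=c_1$ this follows from Lemma \ref{slowlem}. When $L=L_1$ it holds because $I\subset[-R,R+1/\delta_-]$. Nearby solutions are less than $\theta$ outside $[-R,L_1+R]$, and are $C^1$-close to $u$ on this interval. So they are not truncated. They are single, because the two zeros of $u-\theta$ are simple. This proves the claim.

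Every component of a closed proper subset of a continuum meets the boundary of that subset \cite[Chapter V]{nadler}. So a component of $\mathcal G$ which meets $\sigma=0$ also meets $\delta=\delta_-$. We obtain a continuum of single pulses with two distinguished members. One has $c=c_1$ and $\e<C_1c_1^2$. The other has $c\ge c_1$ and $\e\le\delta_-$; by Theorem \ref{t2}(b), its speed tends to $c_0$ as $\delta_-\to0$ with $c_1$ fixed. Since $c_1$ is arbitrarily small, every speed in $(0,c_0)$ occurs.

By Theorem \ref{t2}(b), there is $\e_1>0$ such that no pulse has $c=c_0/2$ and $\e\le\e_1$. Given $\e<\e_1$, choose $c_1$ and $\delta_-$ so that the two distinguished pulses have $c\delta<\e$ and lie on opposite sides of $c=c_0/2$. The continuum must meet the boundary of each of the sets $\{c\delta<\e,\ c<c_0/2\}$ and $\{c\delta<\e,\ c>c_0/2\}$. So it contains a pulse with $c\delta=\e$ on each side. These have the asymptotic behavior in Theorem \ref{t2}(a), by Theorem \ref{t2}(b) and Lemma \ref{slowlem}. Theorem \ref{t3} is proved.

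\subsection{Proof of Theorem \ref{t4}}

We drop the normalization $S<1$. Let $N$ be large, $\kappa=9/2$ and $\beta=1+1/N$. Define $S\in C^1(\R)$ as follows. For $u\le\frac12$, $S(u)=e^{2u-1}$. The derivative $S'$ increases linearly from $2$ to $\frac52$ on $[\frac12,\frac12+\frac1N]$, and equals $\frac52$ from there to $\kappa$. It is nondecreasing on $[\kappa,\kappa+\frac1N]$, with $S(\kappa+\frac1N)=N$. After that it is positive and strictly decreasing, with $\sup S<2N$.

The function $S-uS'$ has the sign of $h'$. It is positive for $u<\frac12$, negative on $(\frac12,\kappa+\frac1N]$, and then increases strictly to a positive limit. This gives Condition \ref{c2}. The function $F=S/(1+\beta S)$ satisfies $F<1$, $F'\le\frac58$ on $(-\infty,1]$, and $F(\frac12)=1/(2+\frac1N)$. So Condition \ref{c3} holds, with $u_0<\frac12$ and $(u_0,q_0)=(\frac12,\frac12)+O(1/N)$. Conditions \ref{c4} and \ref{c5} hold because $h(5)<q_0<h(\frac12)$ and $S\ge N$ on $[5,\infty)$.

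Normalize the front by $\Phi(0)=5$. Then $q_0J*S(\Phi)\ge\frac12q_0Ne^\xi$ for $\xi\le0$, so $5\ge q_0N/(2+2c_0)$. Thus
\[
c=\sqrt N
\]
lies in $(0,c_0)$. Suppose that there is a pulse with this speed for a sequence $N\to\infty$. By Theorem \ref{t2}(b), $\e<1$, so $\delta<1/c$. Let $v=J*f$, so that $v''=v-f$. Constants below do not depend on $N$.

\emph{Step 1: the leading edge.} The characteristic equation at the rest point of the ODE system for $(u,v,v',q)$ is
\begin{equation}\label{char}
(1+cz)(1-z^2)(z+\delta/q_0)=q_0S'(u_0)(z+\delta).
\end{equation}
If $x=\operatorname{Re}z\in[0,\frac23]$, then $|1+cz||1-z^2|\ge(1+2x)(1-x^2)\ge1$ and $|z+\delta/q_0|\ge|z+\delta|>0$. Since $q_0S'(u_0)<1$, such a $z$ is not a root. By the unstable manifold theorem, the norm $\|g\|=\sup_{\xi\le0}e^{-\xi/2}|g(\xi)|$ is finite for $g=\varphi$.

Suppose that $u\le\kappa$ on $(-\infty,0]$, and put $Z=\frac12\int_0^\infty e^{-y}\varphi(y)\,dy$. For $\xi\le0$ we have $v-u_0=Ze^\xi+J*(\varphi\mathbf 1_{\xi<0})$, and the last term has norm at most $\frac43\|\varphi\|$. Therefore
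\[
\Bigl\|u-u_0-\frac{Ze^\xi}{1+c}\Bigr\|+\|q-q_0\|\le\frac Cc\|\varphi\| .
\]
Since $\|\varphi\|\le C(\|u-u_0\|+\|q-q_0\|)$, we get $\|\varphi\|\le C|Z|/c$. If $u\le\kappa$ on all of $\R$, this applies to every translate and gives $\sup|\varphi|\le(C/c)\sup|\varphi|$, which is impossible. So we may assume that $u$ first reaches $\kappa$ at $\xi=0$. The estimates then give
\[
Z/c\to4,\qquad v(0)/c\to4,\qquad q(0)\to\tfrac12 .
\]

\emph{Step 2: $\e\to1/16$.} As $f>0$, we have $v(y)\ge v(0)e^{-y}$ for $y>0$. Hence
\[
u(y)\ge e^{-y/c}\Bigl(\kappa+\frac{v(0)}c(1-e^{-y})\Bigr).
\]
So on each compact subset of $(0,\infty)$, $S(u)\ge N$ for large $N$. If $\delta N$ were bounded, then $q'\ge-2\beta N\delta q$ would keep $q$ bounded away from zero on $[0,2]$. This would give $Z\ge kN$, whereas $Z=O(\sqrt N)$. So $\delta N\to\infty$, and $q'\le\delta(1-Nq)$ shows that $q(y)\to0$ for each $y>0$. Integrating $q'=\delta(q_0-q-\beta\varphi)$ against $e^{-y}$, we find
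\[
2\beta\e\,\frac Zc=q(0)-\int_0^\infty e^{-y}q\,dy+O(\delta)\to\frac12 .
\]
Thus $\e\to1/16$.

\emph{Step 3: the wave cannot return to rest.} Let $r=c^{-1/2}$, and let $\zeta$ be the last point at which $(u,q)$ is at distance $r$ from $(\frac12,\frac12)$. Since $cu'\ge-u$ and $e^2(\frac12+r)<\kappa$, we have $u\le\kappa$ on $[\zeta-2c,\infty)$. On $[\zeta-c,\infty)$ it follows that $v\le C+2Ne^{-c}\le C$, and so $|f'|\le C/c$. Hence $|v-f|\le C/c=Cr^2$ on $[\zeta,\infty)$. The functions
\[
(x,y)(t)=r^{-1}\bigl((u,q)(\zeta+ct)-(\tfrac12,\tfrac12)\bigr),\qquad t\ge0,
\]
therefore converge to a nonzero bounded solution of
\[
x'=(\alpha-1)x+y,\qquad y'=-\tfrac1{16}(\alpha x+2y),\qquad
\alpha=\begin{cases}1,&x<0,\\ 5/4,&x\ge0.\end{cases}
\]
The eigenvalues are $(-1\pm i\sqrt{15})/16$ in $x<0$ and $(1\pm i\sqrt{11})/16$ in $x>0$. Every nonzero solution rotates about the origin, and each full turn multiplies it by $\exp(\pi/\sqrt{11}-\pi/\sqrt{15})>1$. So it is unbounded. This contradiction proves Theorem \ref{t4}.

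\section{Discussion}

\subsection{The back of the fast pulse}
The constructions in \cite{faye} and \cite{fs} depend on whether the back occurs at the knee or before it. Lemma \ref{fastlem} treats both cases together. It uses only the direction of the jump, which \eqref{hamid} determines.

\subsection{The slow pulse}
We do not need the bump to be unique or nondegenerate. We do need a bound on its width, and this is where the monotonicity of $J$ is essential to our proof, through Lemma \ref{planes}. We have not settled whether a slow pulse exists for every even nonnegative weight.

\subsection{The branch of pulses}
The conjecture in \cite{h} is modelled on the smooth curve of \cite{kss}. Theorem \ref{t3} gives a continuum, and we do not prove that it is a smooth curve. In Theorem \ref{t4} the rest state is close to a fold, and oscillations around it grow once they exceed a very small amplitude. Related obstructions near a Hopf bifurcation are described for the FitzHugh--Nagumo equations in \cite{champneys,gk}. In our example \eqref{char} has nonreal roots when $\e=1/16$, so the remark in \cite[\S4.3]{h} that the eigenvalues are real does not hold for all $\e$. We do not know whether the branch is connected for every logistic firing rate satisfying Conditions \ref{c1}--\ref{c5}.

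\subsection{Stability and the range of $\e$}
Our arguments say nothing about stability or uniqueness. Since they rest on compactness, they also give no explicit interval of $\e$ on which the two pulses exist.

\appendix

\section{Proofs of Lemmas \ref{front}, \ref{ham} and \ref{comp}}\label{appA}

\subsection{Proof of Lemma \ref{ham}}

Let $g=QS(U)$ and $v=J*g=U+cU'$. Define
\[
B(\xi)=\int\!\!\int_{\xi-r}^{\xi}g(y)g(y+r)\,dy\,d\mu(r),\qquad H=g\,(v-U)-B+QG(U).
\]
These functions are bounded, since $\int r\,d\mu=\frac12$. By \eqref{der}, $B'=gv'$, and hence $H'=cg'U'$.

If $c>0$, it follows that $g'\in L^2$. As $g'$ is uniformly continuous, it tends to zero at $\pm\infty$. Then $U-QS(U)=K_c*g-g\to0$. The equation $h=Q$ has finitely many roots, so $U(\pm\infty)$ exist.

For any $c\ge0$, if $U$ tends to $w$ at one end, then $w=QS(w)$, and $H\to QG(w)-w^2/2$ by dominated convergence. Integrating $H'$ gives \eqref{hamid}.

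\subsection{Proofs of Lemmas \ref{front} and \ref{comp}}

We use the following theorem of Ermentrout and McLeod \cite{em}. Let $g\in C^1$ satisfy $g'>0$ and have exactly three fixed points, with $g'<1$ at the outer ones and $g'>1$ at the middle one. Let $J$ be smooth, even and positive, with $\int J=1$ and $J'\in L^1$. Then for some $c$ the equation $cU'=-U+J*g(U)$ has an increasing solution joining the outer fixed points, and $c$ has the sign of the integral of $g(u)-u$ between them.

Apply this to $g=q_0S$ and to the convolutions $J_n$ of $J$ with Gaussians of vanishing variance, which satisfy Condition \ref{c6} with $J_n(0)\le J(0)$. We obtain fronts $\Phi_n$ with $\Phi_n(0)=\theta$ and $c_n\ge0$. If $c_n\to\infty$, then $\Phi_n\to\theta$ locally uniformly, and $0\le c_n\Phi_n'(0)\to q_0S(\theta)-\theta<0$. So $c_n\to c_0<\infty$, and $\Phi_n$ converges to a nondecreasing solution $\Phi$ of \eqref{fast} with $Q=q_0$ and $\Phi(0)=\theta$. Thus $\Phi(-\infty)=u_0$ and $\Phi(\infty)\in\{u_m,u_+\}$. Identity \eqref{hamid} excludes $u_m$ and gives \eqref{speed}. Since $\Phi'=q_0K_{c_0}*(S'(\Phi)\Phi')$, the zero set of $\Phi'$ is both open and closed. So $\Phi'>0$.

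Next we prove a sliding principle. \emph{Let $U\le q_0K_c*S(U)$ and $V\ge q_0K_c*S(V)$, with $U\le\theta_1$ near $-\infty$ and $V\ge\theta_+$ near $+\infty$. Then either $\sup U\le\inf V$, or $U$ is a translate of $V$.}

Taking the supremum and the infimum in the two inequalities gives $U\le u_+$ and $V\ge u_0$. Choose $X$ with $U\le\theta_1$ on $(-\infty,-X]$ and $V\ge\theta_+$ on $[X,\infty)$. Let $U_t=U(\cdot+t)$ and $I_t=[-X-t,X]$. Suppose that $U_t\le V$ on $I_t$. Wherever $U_t>V$, both values then lie in $[u_0,\theta_1]$, or both lie in $[\theta_+,u_+]$. By \eqref{slope}, $\sup(U_t-V)_+\le a\sup(U_t-V)_+$, so $U_t\le V$ on $\R$. In particular, the closed set $\{t:U_t\le V\}$ contains all $t<-2X$.

For $t$ in this set, the set of points where $U_t=V$ is open and closed, because $K_c>0$ near $0$. So, unless $U$ is a translate of $V$, we have $U_t<V$ on $\R$, and hence $U_{t'}\le V$ on $I_{t'}$ for $t'$ near $t$. The set of $t$ is then also open, so it is all of $\R$, and $\sup U\le\inf V$. This proves the principle.

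Since $\Phi$ is increasing, $K_c*S(\Phi)$ is strictly decreasing in $c$. In case (a) of Lemma \ref{comp} we may therefore take $V=\Phi$, and we find that $U$ is a translate of $\Phi$. Then $\Phi\le QK_c*S(\Phi)$ forces $c=c_0$ and $Q=q_0$. Case (b) is the same, with $U=\Phi$. In case (c) the limits of $U$ exist, and $U(-\infty)=u_0$. As $U$ is nonconstant, \eqref{hamid} (or monotonicity, if $c=0$) shows that $U(\infty)\ne u_0$, and \eqref{hamid} excludes $u_m$. So $U(\infty)=u_+$, and either (a) or (b) applies. This proves Lemma \ref{comp}.

Cases (a) and (b) give the uniqueness in Lemma \ref{front}. Continuity follows from uniqueness and the compactness argument used for existence, now with $J$ fixed and $q_0S$ varying.

\section{Proof of Lemma \ref{planes}}\label{appB}

By Proposition \ref{elem}(a), $u\ge u_0$. For $\ell<L/2$ and $y>0$ put
\[
w_\ell(y)=u(\ell+y)-u(\ell-y),\qquad d_\ell(y)=f(\ell+y)-f(\ell-y),
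\]
and let $m(\ell)=\sup_{y>0}(-w_\ell(y))\ge0$. We have $T_L(\ell+y)>T_L(\ell-y)$, and there is no stimulus at $\ell-y$. So $\uh(\ell+y)\ge\min\{u(\ell+y),T_L(\ell-y)\}$, while $\uh(\ell-y)=\min\{u(\ell-y),T_L(\ell-y)\}$. With \eqref{slope} this gives
\begin{equation}\label{d}
d_\ell(y)\ge0\ \text{ if }w_\ell(y)\ge0,\qquad d_\ell\ge-Cm(\ell),\qquad d_\ell(y)\ge-am(\ell)\ \text{ if }y\ge\ell .
\end{equation}
From $u+cu'=J*f$ we obtain
\begin{equation}\label{refl}
c\,\partial_\ell w_\ell(x)+w_\ell(x)=\int_0^\infty D(x,y)\,d_\ell(y)\,dy,\qquad D(x,y)=J(x-y)-J(x+y).
\end{equation}
For $x,y>0$, Condition \ref{c6} gives $0\le D\le J(0)$ and $\int_0^\infty D\,dy\le1$. Hence $m(\ell)\le a\int_0^\infty e^{-t}m(\ell-ct)\,dt$ for $\ell\le0$, and so $m=0$ on $(-\infty,0]$. Note that if $m=0$ on $(-\infty,\ell)$, then $u$ is nondecreasing there.

If $c>0$, then \eqref{d} and \eqref{refl} give $m(\ell)\le(C/c)\int_0^\ell m$ for $0<\ell<L/2$. Gronwall's inequality proves (a).

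Now let $c=s=0$. Let $\ell^*\ge0$ be the supremum of those $\ell<L/2$ for which $m=0$ on $(-\infty,\ell]$. We may assume that $u$ is not nondecreasing on $(-\infty,L/2)$, so that $\ell^*<L/2$. Write $w=w_{\ell^*}\ge0$ and $d=d_{\ell^*}\ge0$.

Suppose that $w>0$ on $(0,\infty)$. Given $\eta>0$, we have $w_\ell>0$ on $[\eta,\ell^*+1]$ for all $\ell$ near $\ell^*$. By \eqref{d} and \eqref{refl}, $m(\ell)\le(CJ(0)\eta+a)\,m(\ell)$. For small $\eta$ this gives $m(\ell)=0$, contrary to the definition of $\ell^*$. So the zero set $Z$ of $w$ in $(0,\infty)$ is nonempty.

Fix $r>0$ in the support of $\mu$. Then $D(x,y)>0$ whenever $|x-r|<y<x+r$. So if $x\in Z$, then $d=0$ on $(|x-r|,x+r)$. If $d(y)=0$, then
\[
\uh(\ell^*+y)=\uh(\ell^*-y)\le T_L(\ell^*-y)<T_L(\ell^*+y),
\]
and hence $u(\ell^*+y)=\uh(\ell^*\pm y)\le u(\ell^*-y)$. As $w\ge0$, it follows that $y\in Z$ and that $\uh=u$ at both points. Thus
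\[
x\in Z\quad\Longrightarrow\quad(|x-r|,x+r)\subset Z .
\]
So $Z\cap[r,\infty)$ is nonempty, open and closed in $[r,\infty)$. It therefore contains $r$, and $Z=(0,\infty)$. We conclude that $u$ is symmetric about $\ell^*$ and that $\uh=u$.

By Proposition \ref{elem}, $u(\pm\infty)=u_0$. Finally, $z(x)=u'(\ell^*-x)\ge0$ satisfies
\[
z(x)=q_0\int_0^\infty D(x,y)S'(u(\ell^*-y))\,z(y)\,dy .
\]
By the same argument its zero set is empty or all of $(0,\infty)$. Since $u$ is not constant, $z>0$, and $u$ is a bump.

\end{document}
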